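# Isoperimetry and fluctuations of the monotone parameters of stable Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter of rooted trees is monotone if deleting a leaf never increases it. Khanfir proved that the fluctuations of one such parameter, the Horton–Strahler number, of large stable Galton–Watson trees are a function of the limiting stable tree. We show that this phenomenon is general. Grow the trees leaf by leaf with Marchal's algorithm. Uniformly over all increasing properties, the first $K$ steps predict the logarithm of the time at which the property appears, with an error $O(1/\ln\ln K)$. Every increasing property therefore has a sharp threshold conditionally on the stable tree, and rescaled thresholds converge along subsequences to functions of that tree. The proof rests on isoperimetric inequalities for increasing families of trees. In the binary case we find the optimal inequality and all its equality cases. For unordered trees, the extremal families are exactly the level sets of the Horton–Strahler number.

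*MSC:* 60C05, 60J80, 60E15, 05C05, 05D05.

*Keywords:* Horton–Strahler number, Galton–Watson trees, stable trees, sharp thresholds, isoperimetry, influences.

## 1. Introduction

In this article, trees are finite and rooted, and no vertex has exactly one child. They are unordered unless we call them plane. We write $|T|$ for the number of leaves of $T$ and $\bullet$ for the tree with one vertex. To *delete* a leaf is to remove it, and then to suppress its parent if the parent has only one child left.

**Definition 1.1.** We write $S\sqsubseteq T$ when $S$ can be obtained from $T$ by deleting leaves. A nonempty family $A$ of trees is *increasing* if $S\in A$ and $S\sqsubseteq T$ imply $T\in A$. A real function $\phi$ is *monotone* if $S\sqsubseteq T$ implies $\phi(S)\le\phi(T)$.

The Horton–Strahler number $\mathcal S(T)$ is the largest $k$ such that the perfect binary tree with $2^k$ leaves is $\sqsubseteq T$, so it is monotone. So are the height, the diameter, the maximal degree, the pathwidth and the tree-depth.

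Fix $\alpha\in(1,2]$, and let $\tau$ be a Galton–Watson tree whose offspring law $\mu_\alpha$ has generating function $s+\frac1\alpha(1-s)^\alpha$. Let $\mathbb T$ be the set of its possible values: all trees if $\alpha<2$, and all binary trees if $\alpha=2$. Let $\mathscr T$ be the $\alpha$-stable tree with its mass measure. Sample independent leaves $U_1,U_2,\dots$ from this measure, and let $\tau_n\in\mathbb T$ be the shape of the subtree spanned by $U_1,\dots,U_n$. Then $\tau_n$ is distributed as $\tau$ given $|\tau|=n$, and $(\tau_n)$ evolves by Marchal's algorithm [24], which is Rémy's algorithm [25] when $\alpha=2$. For an increasing family $A\subset\mathbb T$, we study
$$N_A=\inf\{n\ge1:\tau_n\in A\},\qquad n_A=\exp\mathbb E[\ln N_A].$$
The letters $C,c$ denote positive constants that depend only on $\alpha$ and may change from line to line.

**Background.** The Horton–Strahler number of uniform binary trees was analyzed by Flajolet, Raoult & Vuillemin [15] and by Kemp [21]. Its first-order behavior for more general Galton–Watson trees is due to Brandenberger, Devroye & Reddad [10] and to Khanfir [22]. In [23], Khanfir determined its fluctuations for the laws $\mu_\alpha$: a real-valued version of $\mathcal S$, once centered, converges to a measurable but discontinuous function of $\mathscr T$, the logarithm of the Strahler dilation. The proof uses the recursion satisfied by $\mathcal S$ and an exact invariance under pruning.

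He also found that for $\alpha=2$ the Strahler dilation has the same law as half the height. Discrete counterparts of this identity are due to Françon [16] and to Addario-Berry, Albenque, Donderwinkel & Khanfir [1]. Relatedly, Dairyko, Pudwell, Tyner & Wynn [12] showed that the number of plane binary trees of a given size that contain a pattern $S$ depends only on $|S|$.

These results raise two questions. Which parameters have fluctuations that can be read from the scaling limit? And what is special about the law shared by the height and the Horton–Strahler number?

For product measures there is a general theory of increasing events. Thresholds always exist (Bollobás & Thomason [8]), and coarse thresholds have a simple structure (Friedgut [17, 18]). Behind it lie isoperimetric inequalities, such as the monotonicity in $p$ of $\ln\mathbb P_p(A)/\ln p$ [19, Section 2.5]. Isoperimetry for the deletion order on words was studied by Danh & Daykin [13] and by Ahlswede & Cai [3]. We know of no comparable theory for random trees.

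**Heuristic discussion.** After many steps of the algorithm, the future of the tree is made of many small independent pieces. A threshold could stay unpredictable for two reasons. First, it could be governed by a few identifiable pieces. This cannot happen at many scales, since each such scale would add a constant to the variance of $\ln N_A$.

Second, it could be triggered by a rare event in any one of the pieces, like the first triangle in a random graph. This obstacle is serious. For Poisson offspring, a first moment computation suggests that a vertex with three subtrees of size at least $m$ appears in just this way, at a size of order $m^{3/2}$. We do not use this example, but it indicates that the laws $\mu_\alpha$ are special. To exclude the second scenario we must show that the probability of *every* rare increasing family grows quickly with time. This is an isoperimetric problem.

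**Strategy and main results.** Our first theorem is uniform over all increasing families.

**Theorem 1.2.** *For every increasing $A\subset\mathbb T$ and every $K\ge3$,*
$$\mathbb E\Big|\ln N_A-\mathbb E[\ln N_A\mid\tau_1,\dots,\tau_K]\Big|\le\frac{C}{\ln\ln K}.$$

The number of steps needed for a given relative precision thus does not depend on $A$, however late $A$ appears. This gives the following description of all thresholds.

**Theorem 1.3.** *The following holds for increasing families of $\mathbb T$.*

(i) *For all $x\ge 0$, $\ \mathbb P(|\ln(N_A/n_A)|\ge x)\le Ce^{-cx}$.*

(ii) *If $n_A\ge3$, then $\ \mathbb E\big|\ln N_A-\mathbb E[\ln N_A\mid\mathscr T]\big|\le C/\ln\ln n_A$.*

(iii) *Every sequence $(A_k)$ with $n_{A_k}\to\infty$ has a subsequence along which $N_{A_k}/n_{A_k}$ converges almost surely to a measurable function $Z=Z(\mathscr T)\in(0,\infty)$.*

Call normalizing sequences $a_n>0$ and $b_n$ *regular* if $a_{n'}/a_n\to1$ and $(b_{n'}-b_n)/a_n\to0$ whenever $n\to\infty$ and $n'/n\to1$. Examples are $(a_n,b_n)=(n^\gamma,0)$ and $(a_n,b_n)=(1,\gamma\ln n)$.

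**Corollary 1.4.** *Let $\phi$ be monotone, and suppose that $Y_n=(\phi(\tau_n)-b_n)/a_n$ converges in law for a regular normalization. Then every subsequence of $(Y_n)$ has a further subsequence that converges almost surely to a measurable function of $\mathscr T$.*

This answers the first question: monotonicity is enough. Unlike [23], these results do not identify the limit. Subsequences cannot be avoided in Theorem 1.3, as one sees by interleaving the families $\{|T|\ge k\}$ and $\{\mathcal S\ge k\}$. We do not know the optimal rate in Theorem 1.2.

For $\alpha=2$ we solve the isoperimetric problem exactly. Let $\mathbb B$ be the set of plane binary trees, with the order given by deleting leaves. For $p\in(0,\frac12]$, let $\mathbb P_p$ be the Galton–Watson law on $\mathbb B$ under which a vertex has two children with probability $p$. For an increasing $A\subset\mathbb B$, define its *effective size* $\rho_A(p)\ge1$ by the gambler's ruin formula
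$$\mathbb P_p(A)=\frac{r-1}{r^{\rho_A(p)}-1},\quad r=\frac{1-p}{p},\qquad\text{and}\qquad \mathbb P_{1/2}(A)=\frac1{\rho_A(1/2)}.$$

**Theorem 1.5.** *If $A=\{T\in\mathbb B:S\sqsubseteq T\}$ for some $S$, then $\rho_A$ is constant and equal to $|S|$. For every other increasing $A\subset\mathbb B$, the function $\rho_A$ is strictly decreasing on $(0,\frac12]$.*

The first assertion is a form of the theorem of [12]. The second says that single patterns play the role that half-spaces play in Gaussian space. An extremal family that ignores the plane order must be generated by a perfect binary tree, so it is some $\{\mathcal S\ge k\}$. This answers the second question: no increasing property has a slower transition than the Horton–Strahler number. Here are three consequences.

**Corollary 1.6.** *Let $\alpha=2$, let $A\subset\mathbb T$ be increasing, and set $\rho=1/\mathbb P(\tau\in A)$.*

(i) *We have $\mathbb E[\,|\tau|\mathbf 1_{\{\tau\notin A\}}]\le\frac13(\rho-\rho^{-1})$, with equality when $A=\{\mathcal S\ge k\}$.*

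(ii) *Every limit $Z$ in Theorem 1.3(iii) satisfies $\mathbb E[Z^{1/2}]\,\mathbb E[Z^{-1/2}]\le\pi/3$.*

(iii) *For $n\le\rho^2$, we have $\mathbb P(\tau_n\in A)\le C(\rho^2/n)^{3/2}e^{-\rho^2/n}$.*

For the height and for the Horton–Strahler number, $Z^{-1/2}$ is distributed as a multiple of the maximum of a Brownian excursion. The moment formula in [7] then shows that both attain equality in (ii). Point (iii) is a sub-Gaussian bound, of the type proved for height and width by Addario-Berry, Devroye & Janson [2], that holds for all monotone parameters of binary trees.

**Organisation of paper.** Section 2 splits Marchal's algorithm into independent pieces. Section 3 gives an inequality on influences and an inequality on Poisson words. Theorem 1.5 and Corollary 1.6 are proved in Section 4. Section 5 establishes isoperimetric inequalities, with non-optimal constants, for all $\alpha$. Theorem 1.2 is proved in Section 6, and Theorem 1.3 and Corollary 1.4 in Section 7.

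## 2. Framework, notation, and definitions

### 2.1. Marchal's algorithm

Add an edge below the root of each tree. Give weight $\alpha-1$ to each edge, and weight $k-\alpha$ to each vertex with $k\ge2$ children. A tree with $n$ leaves has total weight $\alpha n-1$. One step of the algorithm picks an edge or a vertex with probability proportional to its weight. It then attaches a new leaf to that vertex, or to a new vertex in the middle of that edge.

We use two known facts; see Marchal [24], Duquesne & Le Gall [14, Section 3.3] and Curien & Haas [11]. The sequence $(\tau_n)$ of the introduction is this Markov chain started from $\bullet$, and $\tau_n$ has the law of $\tau$ given $|\tau|=n$.

### 2.2. Sites and their states

We run the algorithm in continuous time, with a population of *sites*. A site is either an *edge*, of weight $\alpha-1$, or a *slot*, of weight $2-\alpha$ or $1$, located at a vertex. We start with one edge. Sites have independent exponential lifetimes, with rates equal to their weights.

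- When an edge dies, a vertex is created in its middle and receives a new leaf. The children of the site are the two half-edges, the new pendant edge and, if $\alpha<2$, a slot of weight $2-\alpha$ at the new vertex.
- When a slot of weight $\kappa$ dies, its vertex receives a new leaf. The children of the site are the new pendant edge and two slots at the same vertex, of weights $\kappa$ and $1$.

For $\alpha=2$ this is a version of the ternary decomposition of Aldous [4]. Let $R_t$ be the tree at time $t$. The slots at a vertex with $k$ children have total weight $k-\alpha$, so the jump chain of $R$ is $(\tau_n)$. The holding times are independent of this chain and of each other, with rates $\alpha n-1$. If $J_n$ is the time at which $R$ reaches $n$ leaves, then
$$\mathbb E J_n=\Lambda(n):=\sum_{k<n}\frac1{\alpha k-1},\qquad \operatorname{Var}J_n\le C.\tag{2.1}$$

The genealogy of the sites is a deterministic tree with at most four children per site. We write $\mathbb V_j$ for its $j$-th generation and $\preceq$ for its ancestral order. A site $v$ has weight $w_v\le 1$, lifetime $\zeta_v$ and birth time $b_v=\sum_{v'\prec v}\zeta_{v'}$.

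The *state* $X_v(t)$ records what $v$ and its descendants have built a time $t$ after the birth of $v$. The state of a slot is the multiset of trees attached to its vertex by itself and by its descendant slots at that vertex. The state of an edge is the word of *nodes* met along it from bottom to top, where a node is the nonempty multiset of trees grafted at one vertex. Every site starts in the empty state.

Words over an ordered alphabet are ordered as follows: a word increases when a letter is inserted or replaced by a larger one. Multisets are words up to permutation. This orders trees, nodes and states. Each $X_v$ is nondecreasing in time, and enlarging the state of a site enlarges the whole tree. In any ordered set, *increasing* means nonempty and closed upwards.

### 2.3. The laws of the states

For a finite measure $\lambda$ of total mass $|\lambda|$ on a countable alphabet, the *Poisson word* $W^\lambda_r$ has a Poisson$(r|\lambda|)$ number of independent letters with law $\lambda/|\lambda|$. Define measures on $\mathbb T$ by
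$$m_t=\int_0^te^{t-s}\,\mathbb P(R_s\in\cdot)\,ds,\qquad\text{so that}\qquad m_t'=m_t+\mathbb P(R_t\in\cdot).\tag{2.2}$$
Define measures on nodes by $\tilde m_t=m_t$ if $\alpha=2$, and otherwise by
$$\tilde m_t=\frac{\alpha-1}{\Gamma(2-\alpha)}\int_0^\infty r^{-\alpha}e^{-r}\,\mathbb P\big(W_r^{m_t}\in\cdot\,,\ W_r^{m_t}\text{ nonempty}\big)\,dr.\tag{2.3}$$

**Lemma 2.1.** *Let $t>0$, $z=e^t$ and $\chi=1-z^{-\alpha}$.*

(i) *We have $m_t(T)=z\chi^{|T|}\mathbb P(\tau=T)$ and $|m_t|=z-1$.*

(ii) *The state at age $t$ of a slot of weight $\kappa$ is the multiset of letters of $W_r^{m_t}$, for an independent $r$ with law Gamma$(\kappa)$.*

(iii) *The state at age $t$ of an edge is $W_r^{\tilde m_t}$, for an independent $r$ with law Gamma$(1)$.*

*Both $m_t$ and $\tilde m_t$ are $C^1$ functions of $t$ for the total variation norm.*

*Proof.* Consider a birth process started at $0$, with rate $w(\kappa+j)$ in state $j$. Classically, its jump times form a Poisson process of random intensity $rwe^{ws}ds$, where $r$ has law Gamma$(\kappa)$.

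Let $\pi_n=\mathbb P(|\tau|=n)$. The branching property gives $\sum_n\pi_nx^n=1-(1-x)^{1/\alpha}$. The process $|R_t|-1$ is a birth process with $w=\alpha$ and $\kappa=1-1/\alpha$. Hence
$$\mathbb P(|R_t|=n)=\alpha n\pi_n\chi^{n-1}z^{1-\alpha}=z\,\tfrac{d}{dt}(\pi_n\chi^n).$$
Given $|R_t|=n$, the tree $R_t$ is distributed as $\tau_n$. Integrating in (2.2) gives (i).

A slot of weight $\kappa$ attaches trees at the jump times of a birth process with $w=1$. A tree attached at time $s$ has the law of $R_{t-s}$ at time $t$. This gives (ii).

Vertices appear on an edge according to a birth process with $w=\alpha-1$ and $\kappa=1$, each one in a uniformly chosen gap. So (iii) holds with the measure
$$\int_0^t(\alpha-1)e^{(\alpha-1)s}\,\mathbb P(\text{a node of age }t-s\text{ lies in}\ \cdot\,)\,ds.$$
For $\alpha=2$ this is $m_t$. For $\alpha<2$, a node consists of a copy of $R$ and of the state of a slot of weight $2-\alpha$. Take a Poisson process of intensity $re^sds$, with $r$ distributed according to $\frac{\alpha-1}{\Gamma(2-\alpha)}r^{-\alpha}e^{-r}dr$. Its first point $s$ has density $(\alpha-1)e^{(\alpha-1)s}$, and given $s$ the variable $re^s$ has law Gamma$(2-\alpha)$. So the displayed measure is (2.3). The regularity in $t$ follows from this formula and from (2.2). ∎

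## 3. Preliminary tools

### 3.1. Influences

Let $H(p)=-p\ln p-(1-p)\ln(1-p)$. The next lemma is a slight variant of a result of Keller [20], which builds on [9]. We include its proof, which follows his.

**Lemma 3.1.** *Let $f$ be a $\{0,1\}$-valued function of independent discrete variables $X_1,\dots,X_n$, and let $p_i=\mathbb E[f\mid X_l,\,l\ne i]$. If $\delta\in(0,1)$ and $\mathbb E[p_i(1-p_i)]\le\delta$ for all $i$, then*
$$\operatorname{Var}(f)\ln(1/\delta)\le C\sum_i\mathbb E H(p_i).$$

*Proof.* Write each $X_i$ as a function of a uniform variable and approximate $f$ in $L^1$. It is then enough to treat $X_i$ uniform on $\{0,\dots,2^k-1\}$, with $2\delta$ in place of $\delta$.

Sort the values of $f$ increasingly along each line of direction $i$. This preserves $\mathbb Ef$ and $p_i$. It does not increase $\mathbb Eh(p_l)$ for concave $h$ and $l\neq i$, because sorting the rows of a $0$–$1$ matrix produces column sums that majorize the former ones. After finitely many such operations $f$ is nondecreasing.

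On a line of direction $i$, flipping the $l$-th most significant bit of $X_i$ now changes $f$ with probability at most $2\min(p_i,1-p_i,2^{-l})$. View $f$ as a function of $kn$ uniform bits, and let $I_b$ be the probability that flipping the bit $b$ changes $f$. Then $I_b\le8\delta$ and $\sum_bI_b\le C\sum_i\mathbb EH(p_i)$. We conclude with Talagrand's inequality [26], which states that $\operatorname{Var}f\le C\sum_bI_b/\ln(e/I_b)$. ∎

### 3.2. From letters to words

The next lemma transfers an isoperimetric inequality from an alphabet to its words. The argument is in the spirit of the martingale proofs of logarithmic Sobolev inequalities on Poisson space [27].

Let $E$ be a countable ordered set. Let $(\lambda_t)$ be finite measures on $E$, with full support, that are $C^1$ in $t$ for the total variation norm. Let $\mathcal B$ be an increasing set of words, and write $F(r)=F_t(r)=\mathbb P(W_r^{\lambda_t}\in\mathcal B)$.

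**Lemma 3.2.** *Fix $t$, and let $c_1,c_2\ge0$, $s>0$ and $L\in(0,\infty]$. Suppose that every increasing $B\subset E$ satisfies, with $x=\lambda_t(B)$,*
$$\lambda_t'(B)\ge c_1x+c_2\,x\min\big(L,\ln(1+s/x)\big).$$
*Set $f=\int_0^\infty se^{-sr}F(r)\,dr$. Then for all $r>0$,*
$$\partial_tF(r)\ge c_1\,r\partial_rF(r)+c_2F(r)\big(\min(L,\ln(1/f))-sr\big).$$

*Proof.* Write $\lambda=\lambda_t$, and let $(W_v)_{v\ge0}$ be the process that appends each letter $e$ at rate $\lambda(e)$. For a word $\mathbf w$, put
$$F_{\mathbf w}(r)=\mathbb P(\mathbf wW_r\in\mathcal B),\qquad f_{\mathbf w}=\int_0^\infty se^{-sr}F_{\mathbf w}(r)\,dr.$$
Both are nondecreasing in $\mathbf w$, and $f_{\mathbf w}\ge f>0$.

Fix $r$. The process $M_v=F_{W_v}(r-v)$ is a martingale on $[0,r]$. The quantity $D_v(e)=F_{W_ve}(r-v)-M_v$ is nonnegative and nondecreasing in $e$. Differentiating the series $F(r)=e^{-r|\lambda|}\sum_kr^k\lambda^{\otimes k}(\mathcal B)/k!$ gives Russo's formula
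$$\partial_tF(r)=\mathbb E\int_0^r\sum_e\lambda_t'(e)D_v(e)\,dv=\mathbb E\int_0^r\!\!\int_0^1\lambda_t'(\{D_v>y\})\,dy\,dv.\tag{3.1}$$
The same formula, with $\lambda$ in place of $\lambda_t'$, gives $r\partial_rF(r)$.

Let $\Phi(\mathbf w)=\min(L,\ln(1/f_{\mathbf w}))$ and $\Delta_{\mathbf w}(e)=\Phi(\mathbf w)-\Phi(\mathbf we)$. Then $0\le\Delta_{\mathbf w}(e)\le L$ and $\exp\Delta_{\mathbf w}(e)\le f_{\mathbf we}/f_{\mathbf w}$. By the lack of memory of the exponential law,
$$(s+|\lambda|)f_{\mathbf w}=s\mathbf 1_{\mathcal B}(\mathbf w)+\sum_e\lambda(e)f_{\mathbf we}.$$
Therefore $\sum_e\lambda(e)(\exp\Delta_{\mathbf w}(e)-1)\le s$. Using Jensen's inequality, we get for every set $B$ of mass $x$
$$\sum_{e\in E}\lambda(e)\Delta_{\mathbf w}(e)\le s,\qquad\sum_{e\in B}\lambda(e)\Delta_{\mathbf w}(e)\le x\min\big(L,\ln(1+s/x)\big).\tag{3.2}$$

The bounded process $M_v\Phi(W_v)$ starts at $F(r)\min(L,\ln(1/f))$. It vanishes at $v=r$, since $\Phi=0$ on $\mathcal B$. Its drift is $-\sum_e\lambda(e)(M_v+D_v(e))\Delta_{W_v}(e)$. By the first bound in (3.2),
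$$F(r)\min(L,\ln(1/f))\le srF(r)+\mathbb E\int_0^r\!\!\int_0^1\sum_{e:\,D_v(e)>y}\lambda(e)\Delta_{W_v}(e)\,dy\,dv.$$
The sets $\{D_v>y\}$ are increasing or empty. By the hypothesis, (3.1) and (3.2), $c_2$ times the last term is at most $\partial_tF(r)-c_1r\partial_rF(r)$. ∎

## 4. The sharp inequality for binary trees

### 4.1. A lemma on bipartite graphs

**Lemma 4.1.** *Let $\lambda_1,\lambda_2$ be measures on two finite sets, and let $M$ be a set of pairs with $\lambda_1\otimes\lambda_2(M)=\beta\beta'$, where $\beta,\beta'>0$. Pick $(x_1,x_2)\in M$ according to the normalized product measure. Let $X=\lambda_2\{x:(x_1,x)\in M\}$ and $X'=\lambda_1\{x:(x,x_2)\in M\}$. Then*
$$\mathbb E\Big[\frac{\beta}{X+\beta}+\frac{\beta'}{X'+\beta'}\Big]\ge1.$$

*Proof.* Dividing $\lambda_2$ by $\beta$ and $\lambda_1$ by $\beta'$, we may assume that $\beta=\beta'=1$. Let $f=X/(1+X)$, a function of $x_1$, and $g=X'/(1+X')$, a function of $x_2$. Since $M$ has mass one, the Cauchy–Schwarz inequality gives
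$$2\,\mathbb E[fg]\le2\|f\|_{L^2(\lambda_1)}\|g\|_{L^2(\lambda_2)}\le\int f^2d\lambda_1+\int g^2d\lambda_2=\mathbb E\Big[\frac{f^2}X+\frac{g^2}{X'}\Big].$$
Now $f^2+f^2/X=f$, and similarly for $g$. So $\mathbb E[(f+g)^2]\le\mathbb E[f+g]$, which forces $\mathbb E[f+g]\le1$. ∎

### 4.2. Proof of Theorem 1.5

Let $p<\frac12$ and $q=1-p$. Write $p/q=e^{-2\theta}$ and $d=q-p=\tanh\theta$. A dot denotes the operator $-\theta\frac d{d\theta}$. Set
$$\omega(T)=\frac{(pq)^{|T|}}d=\frac pd\,\mathbb P_p(T),\qquad y(A)=\frac{\omega(A)}{1+\omega(A)}.$$
The definition of $\rho_A$ reads $y(A)=e^{-2\theta\rho_A(p)}$. So $\rho_A$ is nonincreasing in $p$ if and only if
$$\dot y(A)\ge h(y(A)),\qquad\text{where }h(y)=y\ln(1/y).\tag{4.1}$$
For $A=\mathbb B$ we have $\rho_A=1$, and (4.1) is an equality.

*Decomposition at the root.* Let $A\ne\mathbb B$ be increasing, so that $\bullet\notin A$. Let $M$ be the set of pairs $T_1,T_2\notin A$ such that the tree $(T_1,T_2)$ belongs to $A$. The mass $\gamma=\omega(A^c)$ satisfies
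$$\gamma=pq/d+d\big(\gamma^2-\omega\otimes\omega(M)\big).$$
Hence $\omega\otimes\omega(M)=(p/d-\gamma)(q/d-\gamma)=\omega(A)(1+\omega(A))$. With $Y=y(A)$ and $\bar\omega=(1-Y)\omega$, this becomes
$$\bar\omega\otimes\bar\omega(M)=Y.\tag{4.2}$$
Each row $\{T_2:(T_1,T_2)\in M\}$ of $M$, and likewise each column, has the form $B\setminus A$ with $B\supset A$ increasing. With $y=y(B)$, its mass is
$$\xi:=\bar\omega(B\setminus A)=\frac{y-Y}{1-y}.\tag{4.3}$$

*Single patterns.* Let $A$ be generated by $S=(S_1,S_2)$, and let $A_i$ be generated by $S_i$, with $y_i=y(A_i)$. Then $M=(A_1\setminus A)\times(A_2\setminus A)$. By (4.2) and (4.3), $(y_1-Y)(y_2-Y)=Y(1-y_1)(1-y_2)$, that is, $Y=y_1y_2$. By induction, $\rho_A=|S|$.

*Families with finite complement.* We prove (4.1) by induction on $\#A^c$. Suppose that $\dot Y<h(Y)$ at some $\theta$. Every increasing $B\supsetneq A$ satisfies $\dot y\ge h(y)$, so (4.3) gives
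$$\dot\xi=\frac{\dot y-\dot Y}{1-y}+\frac{(y-Y)\dot y}{(1-y)^2}\ge\xi\,V(\xi),\qquad V(\xi):=\frac{h(y)-h(Y)}{y-Y}+\frac{h(y)}{1-y},$$
where $y=(\xi+Y)/(1+\xi)$. Empty rows and columns contribute nothing below. Differentiating the finite sum (4.2), we obtain
$$\dot Y\ge Y\,\mathbb E[V(X)+V(X')],\tag{4.4}$$
with $X,X'$ as in Lemma 4.1 for $\lambda_1=\lambda_2=\bar\omega$.

Substituting the value of $y$, we compute
$$
\begin{aligned}
(1-Y)V(\xi)&=\frac{1+\xi}{\xi}\Big((\xi+Y)\ln\frac{1+\xi}{\xi+Y}-Y\ln\frac1Y\Big)=\int_Y^1\frac{(\beta-Y)(1+\xi)}{\xi+\beta}\,\frac{d\beta}\beta\\
&=\int_Y^1\Big(\beta-Y+k(\beta)\frac\beta{\xi+\beta}\Big)\frac{d\beta}\beta,
\end{aligned}
$$
where $k(\beta)=1+Y-\beta-Y/\beta\ge0$. Both $k$ and the measure $d\beta/\beta$ on $[Y,1]$ are invariant under $\beta\mapsto\beta'=Y/\beta$. We make this substitution in the integral for $V(X')$ and apply Lemma 4.1, which is allowed by (4.2). This yields
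$$(1-Y)\,\mathbb E[V(X)+V(X')]\ge\int_Y^1\big(\beta+\beta'-2Y+k(\beta)\big)\frac{d\beta}\beta=(1-Y)\ln\frac1Y.$$
By (4.4), $\dot Y\ge h(Y)$, which is a contradiction. So (4.1) holds.

*General families.* The function $\rho_A$ is the pointwise limit of the effective sizes of $A\cup\{|T|>n\}$, so it is nonincreasing. It is analytic on $(0,\frac12)$ and continuous at $\frac12$. As $p\to0$, it tends to $|S|$, where $S$ is an element of $A$ with the fewest leaves. If $\rho_A$ is not strictly decreasing, it is therefore constant and equal to $|S|$. Then $A$ has the same probability as the family generated by $S$, which it contains, so the two coincide. ∎

### 4.3. Proof of Corollary 1.6

View $A$ as a family of plane trees, and let $x=4pq=1-d^2=\cosh^{-2}\theta$. Theorem 1.5 gives $\rho_A(p)\ge\rho$, that is,
$$\mathbb E[x^{|\tau|}\mathbf 1_{\{\tau\in A\}}]=2d\,\omega(A)\le\frac{2d}{e^{2\theta\rho}-1}=d\,(\coth(\theta\rho)-1).\tag{4.5}$$
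Equality holds for $A=\{\mathcal S\ge k\}$. Since $\mathbb Ex^{|\tau|}=1-d$, we deduce that
$$\mathbb E[(1-x^{|\tau|})\mathbf 1_{\{\tau\notin A\}}]\le d\coth(\theta\rho)-\rho^{-1}=\tfrac13(\rho-\rho^{-1})\theta^2+o(\theta^2).$$
Dividing by $1-x\sim\theta^2$ and letting $\theta\to0$ gives (i).

Let $u_n=4^{-n}\binom{2n}n\sim(\pi n)^{-1/2}$. Then $\mathbb P(|\tau|\ge n)=u_{n-1}$ and $\mathbb E[|\tau|\mathbf 1_{\{|\tau|<n\}}]=(n-1)u_{n-1}$. Since $\tau_n\in A$ if and only if $N_A\le n$, point (i) implies
$$\mathbb E[u_{N_A-1}]\;\mathbb E[(N_A-1)u_{N_A-1}]\le\tfrac13.$$
Fatou's lemma gives (ii).

For (iii), note that every tree in $A$ has at least $\rho$ leaves, so we may assume that $\rho\le n\le\rho^2$. Take $\theta=\rho/n$, so that $1\le\theta^{-2}\le n$ and $\theta\rho\ge1$. The probability $\mathbb P(\tau_k\in A)$ is nondecreasing in $k$, and $x\ge e^{-\theta^2}$. Keeping the sizes $n\le k\le n+\theta^{-2}$ in (4.5), we get
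$$\mathbb P(\tau_n\in A)\cdot c\,\theta^{-2}n^{-3/2}e^{-\theta^2n}\le C\theta e^{-2\theta\rho},$$
which is (iii). ∎

## 5. Isoperimetric inequalities in the stable case

Call a family $(\lambda_t)_{t>0}$ of finite measures on an ordered set *expanding* if there is $c>0$ such that, for all $t>0$ and all increasing sets $B$,
$$\lambda_t'(B)\ge c\,x\big(1+\ln(1+1/x)\big),\qquad\text{where } x=\lambda_t(B).$$

### 5.1. Trees

**Proposition 5.1.** *The family $(m_t)$ is expanding.*

*Proof.* Let $A$ be increasing and write $a=m_t(A)$. By (2.2), $a'\ge a$. So it suffices to prove that $a'\ge ca\ln(1+1/a)$. By (2.2) again, both sides pass to the limit along $A\cup\{|T|>n\}$, so we may assume that $A^c$ is finite.

If $\alpha=2$, Lemma 2.1(i) gives $m_t=2\omega$ when $e^t=\coth\theta$. Then $\frac{d}{dt}$ equals $\frac{\sinh2\theta}{2\theta}\ge1$ times the dot operator. Since $a=2y/(1-y)$ with $y=y(A)$, inequality (4.1) yields $a'\ge a\ln(1/y)=a\ln(1+2/a)$.

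Now let $\alpha<2$. For a small constant $\varepsilon\in(0,\frac12]$ to be chosen, put
$$\eta(a)=\varepsilon a\ln(1+1/a),\qquad\psi(a)=(1-\eta(a))(1+a)^{1-\alpha}.$$
The function $\eta$ is increasing, concave and bounded by $\varepsilon$. We prove by induction on $\#A^c$ that
$$a'\ge1+a-\psi(a).\tag{5.1}$$
This suffices, because $1-\psi\ge\eta$. For $A=\mathbb T$ we have $a'=1+a$. From now on $A\ne\mathbb T$, and we write $u=1+a$ and $z=e^t$.

*Step 1: decomposition at the root.* Let $\lambda_t$ be the restriction of $m_t$ to $E=A^c$. Let $\mathcal B$ be the set of words over $E$, of length at least two, whose letters form a tree of $A$ when they are joined at a new root. Let $F(r)=\mathbb P(W^{\lambda_t}_r\in\mathcal B)$ and $\Pi(dr)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}r^{-1-\alpha}dr$. We claim that
$$\int e^{-ru}F(r)\,\Pi(dr)=u^\alpha-1.\tag{5.2}$$

By Lemma 2.1(i), the restriction of $m_t$ to trees whose root has $k\ge2$ children is the image of $z^{1-k}\mu_\alpha(k)\,m_t^{\otimes k}$. Moreover, $\int e^{-rz}\frac{r^k}{k!}\Pi(dr)=\alpha z^{\alpha-k}\mu_\alpha(k)$. We sum over $k\ge2$ and separate the trees in which some subtree of the root already lies in $A$. Since $|m_t|=z-1$ and $|\lambda_t|=z-u$, this gives
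$$\alpha z^{\alpha-1}a=\int\big(e^{-r}-e^{-ru}-rae^{-rz}+e^{-ru}F(r)\big)\Pi(dr).$$
Then (5.2) follows from the identities
$$\int(e^{-ru}-1+ru)\Pi(dr)=u^\alpha,\qquad\int r(1-e^{-rz})\Pi(dr)=\alpha z^{\alpha-1}.$$
In particular $\mathcal B$ is nonempty, and it is increasing.

*Step 2: choice of the constants.* Let $L=2+\ln(u/a)$ and $s=Qu$, with $Q\ge2$. Bounding $r^{1+\alpha}e^{-(s-u)r}$ by its maximum and using (5.2), we find
$$f:=\int_0^\infty se^{-sr}F(r)\,dr\le Cs(s-u)^{-1-\alpha}(u^\alpha-1)\le CQ^{-\alpha}\frac au.$$
Fix $Q=Q(\alpha)$ so large that $f\le e^{-2}a/u=e^{-L}$.

We claim that if $\varepsilon$ is small enough in terms of $\alpha$, then for all $a,x>0$,
$$\psi(a)-\psi(a+x)\ge\varepsilon u^{-\alpha}\,x\min\big(L,\ln(1+s/x)\big).\tag{5.3}$$
Put $v=x/u$ and $c_0=\frac12(1-2^{1-\alpha})$. Multiplied by $u^{\alpha-1}$, the left-hand side of (5.3) equals
$$\eta(a+x)-\eta(a)+(1-\eta(a+x))\big(1-(1+v)^{1-\alpha}\big)\ \ge\ x\eta'(a+x)+c_0\min(1,v),$$
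and the right-hand side equals $\varepsilon v\min(L,\ln(1+Q/v))$.

If $v\ge1$, the latter is at most $\varepsilon Q$, so $\varepsilon Q\le c_0$ suffices. If $v<1$, then
$$\min\big(L,\ln(1+Q/v)\big)\le C+\ln\frac u{a+x}\le C+\ln\Big(1+\frac1{a+x}\Big)\le C+1+\frac{\eta'(a+x)}\varepsilon.$$
Since $v\le x$, it suffices that $\varepsilon(C+1)\le c_0$. This proves (5.3). Letting $x\to\infty$ in (5.3), we also obtain
$$\varepsilon u^{-\alpha}s\le\psi(a).\tag{5.4}$$

*Step 3: the induction.* Suppose that (5.1) fails at some time $t$. An increasing subset of $E$ is of the form $B\setminus A$, with $B\supsetneq A$ increasing. If its mass is $x$, the induction hypothesis for $B$ gives
$$\lambda_t'(B\setminus A)\ge x+\psi(a)-\psi(a+x).$$
By (5.3), Lemma 3.2 applies with $c_1=1$ and $c_2=\varepsilon u^{-\alpha}$. It yields $\partial_tF\ge r\partial_rF+c_2F\,(L-sr)$.

Near $r=0$, both $F$ and $\partial_tF$ are $O(r^2)$. We may therefore differentiate (5.2) in $t$, and integrate by parts to get $\int e^{-ru}r\partial_rF\,d\Pi=\int e^{-ru}(\alpha+ru)F\,d\Pi$. Thus
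$$\alpha u^{\alpha-1}a'=\int e^{-ru}(\partial_tF-ra'F)\,d\Pi\ge\int e^{-ru}F\,\big(\alpha+c_2L+r(u-a'-c_2s)\big)\,d\Pi.$$
By (5.4) and the failure of (5.1), we have $u-a'-c_2s\ge0$. Using (5.2) once more,
$$a'\ge u-u^{1-\alpha}\Big(1-\varepsilon L\,\frac{1-u^{-\alpha}}\alpha\Big).$$
Write $\ell=\ln(1+1/a)$, so that $L=\ell+2$ and $a\ell\le1$. Then
$$L\,\frac{1-u^{-\alpha}}\alpha\ge(\ell+2)\frac{1-u^{-2}}2=\frac{a(\ell+2)(2+a)}{2u^2}\ge a\ell,$$
where the last inequality amounts to $4+2a\ge a\ell(3+2a)$. Hence $a'\ge u-\psi(a)$, a contradiction. ∎

### 5.2. States of sites

**Proposition 5.2.** *Consider a site with weight $w$, lifetime $\zeta$ and state $X$. Let $\mathcal B$ be an increasing set of states that does not contain the empty state. Put $p(t)=\mathbb P(X(t)\in\mathcal B)$ and $\hat p(t)=\mathbb E[\zeta\mathbf 1_{\{X(t)\in\mathcal B\}}]$. Then for all $t>0$:*

(i) $wp(1-p)\le p'\le w(1-p)$;

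(ii) $p'\ge c\,p\ln(1/p)$;

(iii) $H(p)\le C(p'+\hat p')$.

*Proof.* (i) Conditioning on $\zeta$ gives $p'=w(p_+-p)$, where $p_+$ is the analogue of $p$ when the site dies at time $0$. For an edge, the state then contains the independent states of the two half-edges. For a slot of weight $\kappa$, it contains the independent states of slots of weights $\kappa$ and $1$, and the second dominates the first stochastically by Lemma 2.1(ii). In both cases $0\le1-p_+\le(1-p)^2$, which gives (i).

(ii) Let $(\lambda_t)$ be expanding, and let $F$ be as in Lemma 3.2, for an increasing set of nonempty words. For $\kappa\in(-1,1]$, put
$$G=\int_0^\infty F(r)\,r^{\kappa-1}e^{-r}dr,\qquad G_1=\int_0^\infty F(r)\,r^{\kappa}e^{-r}dr.$$
Near $r=0$, both $F$ and $\partial_tF$ are $O(r)$. Apply Lemma 3.2 with $s=2$ and $L=\infty$, once with $c_2=0$ and once with $c_1=0$. Integrating in $r$, we get
$$G'\ge c\,(G_1-\kappa G),\qquad G'\ge c\,\big(G\ln(1/f)-2G_1\big),$$
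with the same $c$ in both. Since $2e^{-2r}\le Cr^{\kappa-1}e^{-r}$, we have $f\le CG$. Adding twice the first inequality to the second gives
$$G'\ge c\,G\big(\ln(1/G)-C\big).\tag{5.5}$$

If $\alpha<2$, first take $\lambda_t=m_t$ and $\kappa=1-\alpha<0$. Then also $G'\ge c(\alpha-1)G$. Together with (5.5) and (2.3), this shows that $(\tilde m_t)$ is expanding. For $\alpha=2$ this is Proposition 5.1.

Now take $(\lambda_t,\kappa)=(m_t,w)$ for a slot, and $(\lambda_t,\kappa)=(\tilde m_t,1)$ for an edge. By Lemma 2.1, $p=G/\Gamma(\kappa)$. So (5.5) proves (ii) when $p$ is smaller than some constant, and (i) proves it otherwise.

(iii) Let $q=1-p$. In view of (ii), it remains to bound $q\ln(1/q)$. If $q(t)>\frac12$, then $q\ln(1/q)\le p\le2p'/w$.

Assume that $q(t)\le\frac12$, so that $q(t)\le2p'(t)/w$, and set $L=\frac1w\ln\frac1{2q(t)}$. The upper bound in (i) shows that $L<t$, and that $q(t-s)\le e^{ws}q(t)\le\frac12$ for $0\le s\le L$. The lower bound in (i) shows that $e^{wt}q(t)/p(t)$ is nonincreasing. Hence $q(t-s)\ge\frac12e^{ws}q(t)$, and so
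$$p'(t-s)\ge\tfrac w4e^{ws}q(t)\qquad\text{for }0\le s\le L.$$
By lack of memory, $\hat p(t)=\int_0^te^{-ws}p(t-s)\,ds$. Therefore
$$\hat p'(t)=\int_0^te^{-ws}p'(t-s)\,ds\ge\frac{q(t)}4\ln\frac1{2q(t)},$$
and (iii) follows. ∎

## 6. Proof of Theorem 1.2

The case $A=\mathbb T$ is trivial, so we fix an increasing $A\ne\mathbb T$. Let $\sigma=\inf\{t:R_t\in A\}=J_{N_A}$. Proposition 5.2(i), applied to the initial edge, shows that $p(t)=\mathbb P(\sigma\le t)$ satisfies $p'\ge(\alpha-1)p(1-p)$. Thus $\sigma$ is finite, it has exponential tails around its median, and
$$\mathbb E\exp\big(c|\sigma-\mathbb E\sigma|\big)\le C.\tag{6.1}$$

Let $V$ be the *pivotal site*, that is, the site that dies at time $\sigma$. Let $\mathcal G_j$ be generated by the lifetimes of the sites of generations less than $j$, and write $\mathbb E_j$ and $\mathbb P_j$ for conditioning on $\mathcal G_j$. For $v\in\mathbb V_j$, set
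$$\nu_v=\mathbb P_j(v\preceq V),\qquad\theta_v=\mathbb E_j[\zeta_v\mathbf 1_{\{v\preceq V\}}],\qquad\nu_j^*=\max_{v\in\mathbb V_j}\nu_v.$$

### 6.1. The pivotal site is hard to locate

Martingale variance identities for hitting times of monotone chains were used by Aldous [5]. We use one in the opposite direction, starting from the bound (6.1) on the variance.

**Lemma 6.1.** *We have $\sum_{j\ge0}\mathbb E[(\nu_j^*)^4]\le C$. Moreover, $\sum_{j<M}\sum_{v\in\mathbb V_j}\mathbb E\theta_v\le CM$ for all $M\ge1$.*

*Proof.* Increasing $\zeta_v$ by $h$ delays by $h$ the deaths of $v$ and of its descendants, and changes nothing else. So $\sigma$ is a nondecreasing $1$-Lipschitz function of $\zeta_v$, with derivative $\mathbf 1_{\{v\preceq V\}}$ almost surely. Integration by parts for the exponential law gives
$$\theta_v=\mathbb E_j[\sigma\,(w_v\zeta_v-1)].$$
Under $\mathbb P_j$, the variables $w_v\zeta_v-1$ for $v\in\mathbb V_j$ are centered, orthonormal and $\mathcal G_{j+1}$-measurable. Bessel's inequality yields
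$$\sum_{v\in\mathbb V_j}\theta_v^2\le\mathbb E_j\big[(\mathbb E_{j+1}\sigma-\mathbb E_j\sigma)^2\big].$$
Summing over $j$, we get $\sum_v\mathbb E\theta_v^2\le\operatorname{Var}\sigma\le C$. For every $x>0$ we have $\nu_v\le\mathbb P(\zeta_v\le x)+\theta_v/x\le x+\theta_v/x$. Hence $\nu_v^4\le16\theta_v^2$, which proves the first claim.

The second sum is the expected total lifetime of the sites $v\preceq V$ in the first $M$ generations. It is therefore at most $\mathbb E\max_{v\in\mathbb V_M}b_v$. Each of the at most $4^M$ variables $b_v$ is a sum of $M$ independent exponential variables, with rates bounded below. A Chernoff bound gives
$$\mathbb P\big(\max_{v\in\mathbb V_M}b_v>x\big)\le8^Me^{-cx},\tag{6.2}$$
and the second claim follows. ∎

### 6.2. Small influences give concentration

As in the work of Benjamini, Kalai & Schramm [6] on first passage percolation, we now turn small influences into a gain in concentration.

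**Lemma 6.2.** *For all $j\ge0$ and $\delta\in(0,1)$,*
$$\mathbb E_j|\sigma-\mathbb E_j\sigma|\le\frac{C\nu_j^*}{\delta^2}+\frac C{\ln(1/\delta)}\Big(1+\sum_{v\in\mathbb V_j}\theta_v\Big).$$

*Proof.* We work under $\mathbb P_j$. The birth times of the sites $v\in\mathbb V_j$ are then fixed, and the processes $X_v$ are independent. The variable $f_t=\mathbf 1_{\{\sigma\le t\}}$ is a nondecreasing function of the states $X_v((t-b_v)_+)$. Let $p_v(t)$ be its conditional expectation given all these processes except $X_v$, and put $I_v(t)=\mathbb E_j[p_v(t)(1-p_v(t))]$. We claim that
$$\int_0^\infty I_v(t)\,dt\le C_1\nu_v,\qquad\int_0^\infty\mathbb E_jH(p_v(t))\,dt\le C(\nu_v+\theta_v),\tag{6.3}$$
where $C_1$ depends only on $\alpha$.

To see this, condition on all the processes except $X_v$. For $t\le b_v$ we have $p_v(t)\in\{0,1\}$. For $t>b_v$, consider the set of states of $v$ for which $R_t\in A$. This set is closed upwards, and it is piecewise constant in $t$. Let $\mathcal B$ be its value on an interval $I$ of constancy.

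If $\mathcal B$ is empty or contains the empty state, then $p_v\in\{0,1\}$ on $I$. Otherwise $p_v(t)=p(t-b_v)$ on $I$, in the notation of Proposition 5.2. If the state of $v$ enters $\mathcal B$ during $I$, then $\sigma\in I$ and $v\preceq V$. Consequently, the integrals of $p'(t-b_v)$ and of $\hat p'(t-b_v)$ over $I$ are at most the conditional expectations of
$$\mathbf 1_{\{\sigma\in I,\,v\preceq V\}}\qquad\text{and}\qquad\zeta_v\mathbf 1_{\{\sigma\in I,\,v\preceq V\}},$$
respectively. We apply Proposition 5.2(i) and (iii), sum over the intervals and take expectations. This proves (6.3).

Call $t$ *bad* if $I_v(t)>\delta$ for some $v\in\mathbb V_j$. The quantity $I_v(t)^{1/2}$ is the $L^2$ distance from $f_t$ to a subspace that does not depend on $t$. Hence, for $t<t'$,
$$|I_v(t')^{1/2}-I_v(t)^{1/2}|\le\mathbb P_j(t<\sigma\le t')^{1/2}.$$
Let $h>4C_1\nu_j^*/\delta$. If $t$ is bad, then $\mathbb P_j(t<\sigma\le t+h)>\delta/4$. Indeed, otherwise some $I_v$ would exceed $\delta/4$ throughout $[t,t+h]$, contrary to (6.3). Since $\int\mathbb P_j(t<\sigma\le t+h)\,dt\le h$, the bad times have Lebesgue measure at most $4h/\delta$. Letting $h$ decrease, this measure is at most $16C_1\nu_j^*/\delta^2$.

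At all other times, Lemma 3.1 applies to $f_t$. By (6.3) and $\sum_{v\in\mathbb V_j}\nu_v\le1$, we obtain
$$\int_0^\infty\operatorname{Var}_j(f_t)\,dt\le\frac{C\nu_j^*}{\delta^2}+\frac C{\ln(1/\delta)}\Big(1+\sum_{v\in\mathbb V_j}\theta_v\Big).$$
The left-hand side equals $\frac12\mathbb E_j|\sigma-\sigma'|$, where $\sigma'$ is an independent copy of $\sigma$ under $\mathbb P_j$. Jensen's inequality completes the proof. ∎

### 6.3. Back to discrete time

Let $M\ge2$. Take $\delta=M^{-1/16}$ in Lemma 6.2 and average over $j<M$. By Lemma 6.1 and Hölder's inequality, the average of $\mathbb E\nu_j^*$ is at most $CM^{-1/4}$. So there is $j<M$ such that $g=\mathbb E_j\sigma$ satisfies
$$\mathbb E|\sigma-g|\le CM^{-1/8}+\frac C{\ln M}\le\frac C{\ln M}.\tag{6.4}$$

Choose $M=\lfloor c_*\ln K\rfloor$, where $c_*>0$ is a small constant, and assume for now that $K$ is large enough to have $M\ge2$. Let $\Omega_K$ be the event that all sites of generations less than $M$ die before $J_K$. We have $\Lambda(K)\ge\frac1\alpha\ln K$. For $c_*$ small enough, (2.1), Chebyshev's inequality and (6.2) give $\mathbb P(\Omega_K^c)\le C/(\ln K)^2$.

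Run the process of sites until time $J_K$, and then continue it twice, independently. Primes refer to the second continuation. On $\Omega_K$ we have $g=g'$. By (6.1), (6.4) and the Cauchy–Schwarz inequality,
$$\mathbb E|\sigma-\sigma'|\le2\,\mathbb E|\sigma-g|+2\big(\operatorname{Var}(\sigma)\,\mathbb P(\Omega_K^c)\big)^{1/2}\le\frac C{\ln\ln K}.$$
For the remaining bounded values of $K\ge3$, this bound follows from (6.1).

The pair of jump chains is independent of the holding times. So the conditional expectation of $\sigma-\sigma'$ given both chains is $\Lambda(N_A)-\Lambda(N_A')$. Moreover, $|\ln n-\ln n'|\le\alpha|\Lambda(n)-\Lambda(n')|$ for all $n,n'$. Therefore
$$\mathbb E|\ln N_A-\ln N_A'|\le\frac C{\ln\ln K}.$$
Given $\tau_1,\dots,\tau_K$, the variables $N_A$ and $N_A'$ are independent and have the same law. Jensen's inequality now gives Theorem 1.2. ∎

## 7. Proofs of Theorem 1.3 and Corollary 1.4

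*Proof of Theorem 1.3.* (i) The conditional expectation of $\sigma$ given the jump chain is $\Lambda(N_A)$. By Jensen's inequality, (6.1) holds with $\Lambda(N_A)$ in place of $\sigma$. Since $\Lambda(n)-\frac1\alpha\ln n$ is bounded, (i) follows.

(ii) By (i), we may assume that $n_A$ is large. Let $K=\lceil\sqrt{n_A}\rceil$ and $g=\mathbb E[\ln N_A\mid\tau_1,\dots,\tau_K]$. Exchange the two blocks of leaves $(U_1,\dots,U_K)$ and $(U_{K+1},\dots,U_{2K})$, and let $\tilde N$ and $\tilde g$ be the resulting values of $N_A$ and $g$.

The exchange does not affect $\tau_n$ for $n\ge2K$. So $\tilde N=N_A$ unless both are at most $2K$. By Theorem 1.2 and (i),
$$\mathbb E|g-\tilde g|\le\frac C{\ln\ln K}+\ln(2K)\,\mathbb P(N_A\le2K)\le\frac C{\ln\ln n_A}.$$
Given $\mathscr T$, the variables $g$ and $\tilde g$ are independent and have the same law. Hence $\mathbb E|g-\mathbb E[g\mid\mathscr T]|\le\mathbb E|g-\tilde g|$. Since $\ln N_A$ is within $C/\ln\ln K$ of $g$ in $L^1$, (ii) follows.

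(iii) By (i), the variables $\ln(N_A/n_A)$ form a bounded subset of $L^1$. By Theorem 1.2, for every $K$ they all lie within $C/\ln\ln K$ of the space of functions of $(\tau_1,\dots,\tau_K)$, which has finite dimension. So they form a relatively compact subset of $L^1$. Along a subsequence, $\ln(N_{A_k}/n_{A_k})$ thus converges in $L^1$ and almost surely. By (ii), its limit is an $L^1$ limit of measurable functions of $\mathscr T$, so it is one itself. ∎

*Proof of Corollary 1.4.* Let $x$ be a continuity point of the limit law of $Y_n$, and let $\gamma=\lim\mathbb P(Y_n>x)$. If $\gamma\in\{0,1\}$, then $\mathbf 1_{\{Y_n>x\}}$ converges in probability to a constant.

Otherwise, the family $A_n=\{\phi>b_n+xa_n\}$ is increasing for large $n$, and $\{Y_n>x\}=\{N_{A_n}\le n\}$. By regularity of the normalization,
$$\mathbb P(N_{A_n}\le n')\longrightarrow\gamma\qquad\text{whenever }n'/n\to1.\tag{7.1}$$
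By Theorem 1.3(i), the ratio $n_{A_n}/n$ stays bounded away from $0$ and $\infty$. By Theorem 1.3(iii), every subsequence has a further one along which $N_{A_n}/n$ converges almost surely to some $Z_x(\mathscr T)$.

We have $\mathbb P(Z_x=1)=0$. Otherwise, for some $\varepsilon_n\to0$, the probability that $|N_{A_n}/n-1|<\varepsilon_n$ would not tend to zero, contrary to (7.1). Hence $\mathbf 1_{\{Y_n>x\}}\to\mathbf 1_{\{Z_x<1\}}$ almost surely along this subsequence.

A diagonal extraction makes the indicators converge almost surely, to functions of $\mathscr T$, for all $x$ in a countable dense set. Then $Y_n$ converges almost surely to a measurable function of $\mathscr T$, which is finite by tightness. ∎
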